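\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sss}{S^2\times S^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\spinc}{$\mathrm{Spin}^c$}

\title[Subtly knotted surfaces and fundamental groups]{Subtly knotted surfaces that survive many internal stabilizations in $4$-manifolds with arbitrary fundamental group}
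\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auckly showed that in a suitable stabilization of a closed simply-connected $4$-manifold, homologically essential surfaces have subtly knotted copies at arbitrarily large internal stabilization distance. He suggested that this should hold for every fundamental group. We prove it for every closed oriented $4$-manifold and every surface whose intersection numbers with singular surfaces of some fixed genus are unbounded. This condition holds for every non-torsion class if the fundamental group is virtually polycyclic, or if its second rational homology is spanned by tori. For the remaining non-torsion classes we obtain distances that tend to infinity with the number of $\sss$ summands.
\end{abstract}

\maketitle

\section{Introduction}
We begin with the results and then compare them with earlier work. Unless stated otherwise, manifolds are smooth and oriented, and an embedded surface is an embedding $j:\Sigma\hookrightarrow Z$ of a closed connected surface. The following notions come from \cite{Au}.

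\begin{definition}\label{d:subtle}
Let $\alpha$ be a diffeomorphism of a $4$-manifold $Z$ that is the identity on a ball $D$. Call $\alpha$ \emph{subtle} if it is topologically isotopic and smoothly pseudoisotopic to the identity, and the sum $\alpha\cs 1_{\sss}$ formed at $D$ is smoothly isotopic to the identity. Embeddings $j,j':\Sigma\hookrightarrow Z$ are \emph{isotopic} if $j'=\beta j$ with $\beta$ smoothly isotopic to the identity. They are \emph{subtly knotted} if they are not isotopic, but $j'=\alpha j$ for a subtle $\alpha$.
\end{definition}

An \emph{internal stabilization} sums a surface with an unknotted torus in a chart. We write $j^{gT}$ for the result of $g$ internal stabilizations, so that $(\alpha j)^{gT}=\alpha j^{gT}$. The \emph{internal stabilization distance} between $j$ and $j'$ is the least $g$ for which $j^{gT}$ and $(j')^{gT}$ are isotopic.

The main theorem of \cite{Au} states that a closed simply-connected $X$ has a stabilization
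\[
Z_N=X\cs N(\sss)
\]
in which every homologically essential surface has subtly knotted copies at arbitrarily large distance. It is proposed in \cite[\S5]{Au} that the restriction on the fundamental group can be dropped. We drop it for the following homology classes.

\begin{definition}\label{d:unb}
A class $a\in H_2(Z)$ is \emph{unbounded} if there is a closed connected surface $F$ for which the numbers $a\cdot f_*[F]$, taken over all continuous maps $f:F\to Z$, are unbounded.
\end{definition}

Spheres and tori have self-maps of every degree. Hence a class that meets some singular sphere or torus algebraically is unbounded. In particular, so is every non-zero class in a closed simply-connected $4$-manifold.

Call $N$ \emph{admissible} if at least one of $b^+(Z_N)-b_1(Z_N)$ and $b^-(Z_N)-b_1(Z_N)$ is even. If the signature of $X$ is odd then every $N$ is admissible. Otherwise every second $N$ is.

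\begin{theorem}\label{TA}
Let $X$ be any closed, connected, oriented, smooth $4$-manifold. There is a number $N_0$ such that the following holds for every admissible $N\ge N_0$. If $j_0:\Sigma\hookrightarrow Z_N$ represents an unbounded class, then there are embeddings $j_1,j_2,\dots$ of $\Sigma$ in $Z_N$ such that $j_p^{gT}$ and $j_q^{gT}$ are subtly knotted whenever $p\ne q$ and $0\le g\le\max(p,q)$. In particular, the topological isotopy class of $j_0$ has infinite internal stabilization diameter.
\end{theorem}

The number $N_0$ does not depend on the surface, whose genus, self-intersection and complement are arbitrary. A stably smoothable topological manifold is covered by applying the theorem to a smooth stabilization. For many groups the hypothesis on the class is automatic.

\begin{corollary}\label{groups}
Let $\pi=\pi_1(X)$. Suppose that $\pi$ is virtually polycyclic, or that $H_2(\pi;\Q)$ is spanned by the classes of homomorphisms $\Z^2\to\pi$. Then Theorem~\ref{TA} applies to every surface with non-torsion homology class. If $H_1(\pi)$ is also torsion-free, it applies to every homologically essential surface.
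\end{corollary}

Thus Auckly's conjecture holds in full for closed oriented manifolds whose group is, for example, free, free abelian, a right-angled Artin group or a knot group. For finite groups and nilpotent groups it holds for all non-torsion classes. With a weaker order of quantifiers we reach all non-torsion classes for all groups.

\begin{theorem}\label{TB}
For every $X$ as in Theorem~\ref{TA} and every $d$ there is a number $N_1$ such that the following holds for every admissible $N\ge N_1$. Let $j_0:\Sigma\hookrightarrow Z_N$ represent a non-torsion class, and suppose that its genus and the absolute value of its self-intersection are at most $d$. Then there are embeddings $j_1,j_2,\dots$ such that $j_p^{gT}$ and $j_q^{gT}$ are subtly knotted whenever $p\ne q$ and $0\le g\le d$.
\end{theorem}

So for a fixed non-torsion surface in $X$, the diameter of its topological isotopy class in $Z_N$ tends to infinity with admissible $N$.

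\begin{remark}
We do not settle the conjecture for torsion classes or, with $N$ fixed, for non-torsion classes that fail Definition~\ref{d:unb}. Remark~\ref{limit} shows that Definition~\ref{d:unb} is the exact range of the method used here and in \cite{Au}.
\end{remark}

\subsubsection*{Prior results}
Baykur and Sunukjian \cite{BS} proved that homologous surfaces become isotopic after enough $1$-handle attachments. Large stabilization distances for surfaces with boundary were found by Juh\'asz and Zemke \cite{JZ} and by Guth \cite{Guth}. Hayden, Kang and Mukherjee \cite{HKM} found closed surfaces, in a manifold with boundary, for which one stabilization is not enough. Galvin and Kasprowski \cite{GK} recently constructed topologically equivalent surfaces that stay smoothly inequivalent after any number of stabilizations. These are not related by a diffeomorphism, so they are not subtly knotted.

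The closest result to ours is \cite[Corollary 1.7]{Au}. For each finitely presented group it gives one particular manifold, and it treats surfaces lying in a simply-connected part of that manifold. Theorem~\ref{TA} starts from an arbitrary manifold, and it includes surfaces that have intersection number zero with every sphere.

As in \cite{Au}, our diffeomorphisms are commutators with reflections, a construction that goes back to Ruberman \cite{Ru}, and they are detected by the gluing formula of Baraglia and Konno \cite{BK}. There are two new ingredients.

The first is Proposition~\ref{models}. It gives infinitely many symplectic manifolds that all become $Z_N$ after a single stabilization, with control of the images of their canonical classes in $H_2(\pi)$. Logarithmic transforms in a nucleus, which are used in \cite{Au}, do not change this image. The proof draws on Gompf's realization of groups \cite{Go}, on the exchange of singular fibers for base genus as in \cite{EKKOS}, and on Kreck's stable classification \cite{Kr}. A related existence result is the symplectic domination theorem of Fine and Panov \cite{FP}.

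The second is Proposition~\ref{adj}, a coarse form of Baraglia's adjunction inequality for diffeomorphisms \cite{Ba} that holds for every self-intersection. Its treatment of negative squares follows the idea of Ozsv\'ath and Szab\'o \cite{OS}. In \cite{Au} negative squares are handled by reversing the orientation. That step uses simply-connected symplectic manifolds with opposite intersection forms \cite[Lemma 4.4]{Au}, and these exist only in even signature. Our argument covers odd signature as well.

\section{Basic construction}\label{s:basic}
Homology has integer coefficients, and we identify $H^2$ with $H_2$ in a closed $4$-manifold. A class is \emph{spherical} if it lies in the image of $\pi_2$. Let $A$ and $B$ be the classes of the factors of $\sss$. A \emph{nucleus} is a copy of Gompf's manifold $N(2)$, a regular neighborhood of a cusp fiber and a section in the K3 surface $E(2)$. It is simply-connected, its intersection form is hyperbolic, and its boundary is a homology sphere.

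\begin{definition}
A \emph{model} is a closed connected symplectic $4$-manifold $M$ containing two disjoint compact codimension-zero submanifolds $\cN$ and $V$ such that
\begin{enumerate}
\item $\cN$ is a nucleus;
\item $V$ is simply-connected, $\partial V$ is a homology sphere, and the intersection form of $V$ is a sum of at least two hyperbolic planes;
\item the canonical class $K$ of $M$ is non-zero on $V$.
\end{enumerate}
\end{definition}

A model has $b^+\ge3$. By (2) and (3) there are independent classes $v,v'\in H_2(V)$ with
\begin{equation}\label{e:v}
v\cdot v=v\cdot v'=v'\cdot v'=0,\qquad K\cdot v\ne0 .
\end{equation}

We use three known results.

First, let $W$ be a compact connected $4$-manifold and $w\in H_2(W)$ a spherical class of even square. By Wall \cite{WaD}, some diffeomorphism of $W\cs(\sss)$ that is the identity near the boundary induces
\[
E_{A,w}(x)=x+(x\cdot A)w-(x\cdot w)A-\tfrac12(w\cdot w)(x\cdot A)A .
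\]
It is obtained by moving the surgery circle around a sphere representing $w$, and $W$ need not be simply-connected (see also \cite{CS}). The same holds with $B$ in place of $A$.

Second, suppose that two embedded spheres in a simply-connected $4$-manifold represent the same non-characteristic class and have simply-connected complements. Then they are smoothly isotopic after one sum with $\sss$ away from them \cite{AKMRS}.

Third, let $W$ be a compact simply-connected $4$-manifold bounded by a homology sphere. A homeomorphism of $W$ that fixes $\partial W$ and acts trivially on $H_2(W)$ is topologically isotopic to the identity rel boundary. This extension of the theorem of Perron and Quinn is contained in \cite{OP}.

An embedded sphere $\varsigma$ of square $\pm2$ has a reflection $R_\varsigma$, a diffeomorphism supported near $\varsigma$ whose isotopy class depends only on that of $\varsigma$; see \cite[\S2]{Au}. Let $\varsigma_\pm\subset\sss$ be the diagonal and antidiagonal, in the classes $A\pm B$. Set $R=R_{\varsigma_+}R_{\varsigma_-}$. On $M\cs(\sss)$ this map negates $A$ and $B$ and fixes $H_2(M)$.

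\begin{lemma}\label{alpha}
Let $M$ be a model. There is a diffeomorphism $\xi$ of $M\cs(\sss)$, supported in the interior of $V\cs(\sss)$, that fixes the classes $A$ and $B$ and for which the classes $\xi^n_*K$, $n\in\Z$, are distinct. For every $n$ the commutator $\xi^nR\xi^{-n}R^{-1}$ preserves every \spinc{} structure and is subtle with respect to any ball in $\cN$.
\end{lemma}

\begin{proof}
Apply Wall's construction in $V\cs(\sss)$ to realize the commutator of $E_{A,v}$ and $E_{B,v'}$ by a diffeomorphism $\xi$. Using \eqref{e:v} one computes
\[
\xi_*^n(x)=x+n\big((x\cdot v)v'-(x\cdot v')v\big).
\]
This gives the first assertion.

Let $\alpha=\xi^nR\xi^{-n}R^{-1}$. It is supported in $V\cs(\sss)$ and acts trivially on the homology of that piece. Hence it is topologically isotopic to the identity. A \spinc{} structure is determined by its restrictions to the two sides of $\partial V$, and on the simply-connected side by its Chern class. So $\alpha$ preserves every \spinc{} structure.

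We have
\[
\alpha=R_{\xi^n\varsigma_+}R_{\xi^n\varsigma_-}R_{\varsigma_-}^{-1}R_{\varsigma_+}^{-1}.
\]
In $V\cs(\sss)$ the spheres $\varsigma_\pm$ and $\xi^n\varsigma_\pm$ are homologous, and each has a geometrically dual sphere of square zero. Thus they are non-characteristic and have simply-connected complements. After one stabilization near $\partial V$, the sphere $\xi^n\varsigma_+$ is isotopic to $\varsigma_+$ and $\xi^n\varsigma_-$ is isotopic to $\varsigma_-$. It follows that $\alpha\cs1_{\sss}$ is isotopic to the identity. The ball used for this sum can be moved to any ball in $\cN$ by an isotopy supported away from the support of $\alpha$. Finally, a stably trivial diffeomorphism is pseudoisotopic to the identity \cite[Lemma 2.2]{Au}.
\end{proof}

\section{Distinguishing the surfaces}\label{s:dist}
Throughout this section $Z$ is a closed connected $4$-manifold with $b^+(Z)\ge4$ and an $\sss$ summand, and $D\subset Z$ is a ball. Let $\cD$ be the group of diffeomorphisms that are the identity on $D$ and preserve every \spinc{} structure.

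Let $\alpha\in\cD$, and let $\fs$ be a \spinc{} structure whose Seiberg--Witten moduli space has expected dimension $d(\fs)=2m-1$. Choose a generic path of metrics and perturbations whose last member is the pullback of the first by $\alpha$. Identifying the two ends of the parameterized moduli space by $\alpha$ gives a closed $2m$-manifold. Let $SW_m(\alpha,\fs)\in\F$ be the value on it of $U^m$, where $U$ is the Chern class of the base point fibration at the center of $D$. Set $SW_m(\alpha,\fs)=0$ if $d(\fs)\ne2m-1$. We use the following properties.

\begin{enumerate}
\item[(S1)] $SW_m(\cdot,\fs)$ is a homomorphism, invariant under isotopy rel $D$ and natural under diffeomorphisms. Ruberman's invariant $SW_0(\alpha,\fs)$ does not involve $D$, and is an isotopy invariant of any diffeomorphism preserving $\fs$. For fixed $\alpha$ it is non-zero for only finitely many $\fs$. These facts follow from the usual cobordism and compactness arguments \cite{Ru,BK}.
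\item[(S2)] If $\alpha$ is the identity on a punctured $\sss$ in $Z\setminus D$, then all $SW_m(\alpha,\fs)$ vanish. Indeed, give that summand a fixed metric of positive scalar curvature and a small generic perturbation, so that it carries no solutions. For a long connecting neck the parameterized moduli space is then empty.
\item[(S3)] Let $b^+(M)\ge2$ and $d(M,\fs)=0$, and let $\fs_0$ be the spin structure of $\sss$. Then $SW_0(R,\fs\cs\fs_0)=SW(M,\fs)\bmod 2$. This is \cite[Theorem 1.1(i)]{BK}, which places no condition on $b_1(M)$.
\end{enumerate}

We also use the monopole Floer group $\HM(Y)$ of \cite{KM}, uncompleted and with coefficients in $\F$. It is a finitely generated $\F[U]$-module. It splits over the \spinc{} structures on $Y$, with only finitely many non-zero summands. The summands of torsion structures are $\Q$-graded, with $U$ of degree $-2$. For a fixed cobordism, the map of a \spinc{} structure $\fs$ with torsion ends has degree $c_1(\fs)^2/4$ plus a constant.

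Suppose that $Z=Z'\cup_YZ''$ with $Y$ connected and $D$ in the interior of $Z'$. For a \spinc{} structure $\fs'$ on $Z'$, let $x(\fs')\in\HM(Y)$ be the image of $1\in\HM(S^3)=\F[U]$ under the cobordism $Z'\setminus\operatorname{int}D$. The next lemma is the one-parameter form of the pairing theorem of Kronheimer and Mrowka.

\begin{lemma}\label{pairing}
Suppose that $b^+(Z'')\ge3$ and that $\alpha\in\cD$ is the identity near $Z'$. Let $\fs''$ be the restriction to $Z''$ of a \spinc{} structure on $Z$. There is a linear map $\psi:\HM(Y)\to\F$ such that, for all $\fs'$ and all $m\ge0$,
\[
\psi\big(U^mx(\fs')\big)=\sum_{\fs|_{Z'}=\fs',\ \fs|_{Z''}=\fs''}SW_m(\alpha,\fs).
\]
\end{lemma}

\begin{proof}
We use the notation of \cite{KM}. Fix an admissible perturbation on $Y$, and attach an incoming cylindrical end to $Z''$. Choose a regular path of metrics and perturbations on $Z''$, fixed on the end, whose last member is the pullback of the first by $\alpha$. As in \cite[\S27]{KM}, exclude reducible solutions by including a compactly supported $2$-form with large projection to the harmonic self-dual forms. The possible projections form a space homotopy equivalent to a sphere of dimension $b^+(Z'')-1\ge2$, so this can be done along the whole path.

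All solutions are now irreducible, so their limits on $Y$ are generators of $\hat C=C^o\oplus C^u$. Let $\psi=(\psi_o,\psi_u)$ count the zero-dimensional parameterized moduli spaces with a given limit. Consider the boundary of a one-dimensional such space. The points over the two ends of the path are paired by $\alpha$. The others are broken solutions, and by \cite[\S\S24.6--24.7]{KM} they give
\[
\psi_o\partial^o_o+\psi_u\bar\partial^s_u\partial^o_s=0,\qquad
\psi_o\partial^u_o+\psi_u(\bar\partial^u_u+\bar\partial^s_u\partial^u_s)=0 .
\]
These equations say that $\psi\hat\partial=0$, so $\psi$ descends to homology.

Now fix data on $Z'$, keep the chosen path on $Z''$, and insert necks along $Y$ and $\partial D$. The large $2$-form still excludes reducibles, and the resulting paths on $Z$ compute the right side of the formula. Let the necks become infinitely long. Cutting down by $U^m$ amounts to prescribing as limit on $\partial D$ the critical point $\mathfrak a_m$ that represents $U^m$. The cut-down moduli space becomes a set of broken solutions counted by $\psi(\hat m(\mathfrak a_m))$, where $\hat m$ is the chain map of $(Z'\setminus\operatorname{int}D,\fs')$. This is the count made in \cite[\S\S26.1, 27.3, 27.4]{KM}. The compactness and gluing results used there allow parameters, and our path parameter affects only the factor belonging to $Z''$. The only additional boundary lies over the ends of the path, and it is again paired by $\alpha$.
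\end{proof}

Fix $m_0\ge1$ such that $U^{m_0}$ annihilates the reduced Floer homology of the boundary of a nucleus. This is possible because that group is graded and finite-dimensional. Let $\cD_0\subset\cD$ be the subgroup on which $SW_m(\cdot,\fs)$ vanishes for all $\fs$ and all $m\ge m_0$.

\begin{lemma}\label{type}
If $\alpha\in\cD$ is the identity near a nucleus whose interior contains $D$, then $\alpha\in\cD_0$.
\end{lemma}

\begin{proof}
Take $Z'$ to be the nucleus. Since $b^+(Z')>0$, its map on $\overline{HM}$ vanishes \cite[Proposition 3.5.2]{KM}. So $x(\fs')$ lies in the kernel of $\HM(Y)\to\overline{HM}(Y)$, which is the reduced group. Since $Y$ is a homology sphere, the sum in Lemma~\ref{pairing} has a single term, and it vanishes for $m\ge m_0$.
\end{proof}

\begin{proposition}\label{adj}
For all $g\ge0$ and $n\in\Z$ there is a constant $\Theta(g,n)\ge0$, independent of $Z$, with the following property. Let $j:\Sigma\hookrightarrow Z$ have genus $g$ and square $n$. Let $\cH$ be the group of $\alpha\in\cD_0$ for which $\alpha j$ is isotopic to $j$. Then only finitely many $\fs$ satisfy both $|c_1(\fs)\cdot\Sigma|>\Theta(g,n)$ and $SW_0(\alpha,\fs)\ne0$ for some $\alpha\in\cH$.
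\end{proposition}

\begin{proof}
After an isotopy of $j$, the ball $D$ lies in the interior of a closed tubular neighborhood $\nu$ of the surface. Put $Y=\partial\nu$. The exterior has $b^+\ge b^+(Z)-1\ge3$, so Lemma~\ref{pairing} applies with $Z'=\nu$.

\emph{Step 1. There is a $\Theta(g,n)$ such that $SW_0(\beta,\fs)=0$ whenever $\beta\in\cD_0$ is the identity near $\nu$ and $|c_1(\fs)\cdot\Sigma|>\Theta(g,n)$.}

We may assume that $d(\fs)=-1$. A \spinc{} structure on $\nu$ is determined by the value $k$ of its Chern class on $\Sigma$. Write $x_k\in\HM(Y)$ for the corresponding element.

If $n=0$, distinct $k$ give distinct structures on $Y$, so $x_k=0$ for large $|k|$. The sum in Lemma~\ref{pairing} runs over the structures $\fs+i[\Sigma]$, $i\in\Z$. These have expected dimension $-1+ik$, so only $\fs$ contributes. Hence $SW_0(\beta,\fs)=0$.

If $n\ne0$, then $H^1(\nu)\to H^1(Y)$ is onto, so each sum in Lemma~\ref{pairing} has at most one term. The element $x_k$ is homogeneous, of degree $k^2/4n$ plus a constant. Since $\HM(Y)$ is Noetherian, the submodule generated by all the $x_k$ is generated by those $x_l$ with $|l|\le l_0$, for some $l_0$. Comparing degrees, every $x_k$ is a sum of terms
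\[
U^{m_l}x_l,\qquad |l|\le l_0,\quad m_l=\frac{l^2-k^2}{8n}\in\Z_{\ge0}.
\]
For large $|k|$ we have $|l^2-k^2|\ge8|n|m_0$, so every term that occurs has $m_l\ge m_0$. Since $\beta\in\cD_0$, the map $\psi$ vanishes on each term. Thus $SW_0(\beta,\fs)=\psi(x_k)=0$.

In both cases the bound on $|k|$ depends only on the disk bundle $\nu$.

\emph{Step 2. If $\beta$ is the identity on $D$ and is isotopic to some $\alpha\in\cD_0$, then $\beta\in\cD_0$.}

The map $\beta\alpha^{-1}$ fixes $D$ and is isotopic to the identity. By the fibration $\mathrm{Diff}(Z)\to\mathrm{Emb}(D,Z)$, it is isotopic rel $D$ to a map that drags $D$ around a framed loop. Such a map is supported near the union of $D$ and the loop. By general position we may assume that it is the identity on a punctured $\sss$. It lies in $\cD_0$ by (S2).

\emph{Step 3.} Let $\widetilde\cH$ be the group of diffeomorphisms $\beta$ that satisfy $\beta j=j$ and are isotopic to an element of $\cD_0$. Every element of $\cH$ is isotopic to an element of $\widetilde\cH$. The action on the normal bundle gives a homomorphism
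\[
\tau:\widetilde\cH\to[\Sigma,SO(2)]\cong\Z^{2g}.
\]
If $\tau(\beta)=0$, uniqueness of tubular neighborhoods lets us isotope $\beta$ to be the identity near $\nu$. By Steps 1 and 2, the homomorphisms $SW_0(\cdot,\fs)$ with $|c_1(\fs)\cdot\Sigma|>\Theta(g,n)$ therefore all factor through $\tau(\widetilde\cH)$. This group is finitely generated. By (S1), only finitely many of these homomorphisms are non-zero on some generator.
\end{proof}

Let $\cG\subset\cD_0$ be the subgroup of elements that are subtle with respect to $D$. Let $\cK(Z)\subset H_2(Z)$ be the set of all classes $\varphi_*K$, where $K$ is the canonical class of a model $M$ and $\varphi:M\cs(\sss)\to Z$ is an orientation-preserving diffeomorphism. This set is invariant under the orientation-preserving diffeomorphisms of $Z$.

\begin{proposition}\label{index}
Let $j:\Sigma\hookrightarrow Z$ have genus $g$ and square $n$. Suppose that infinitely many $K\in\cK(Z)$ satisfy $|K\cdot\Sigma|>\Theta(g+d,n)$. Then the subgroup
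\[
\cG_d=\{\alpha\in\cG:\alpha j^{dT}\text{ is isotopic to }j^{dT}\}
\]
has infinite index in $\cG$.
\end{proposition}

\begin{proof}
We first show that every class in $\cK(Z)$ is the Chern class of a structure $\fs$ for which $SW_0(\cdot,\fs)$ is non-zero on $\cG$. Identify $Z$ with $M\cs(\sss)$ by $\varphi$, after isotoping $\varphi$ so that $D$ lies in the interior of $\cN$. By Taubes \cite{Ta1}, $M$ has a structure $\mathfrak k$ with $c_1(\mathfrak k)=K$, $d(\mathfrak k)=0$ and $SW(M,\mathfrak k)=\pm1$. Take $\xi$ from Lemma~\ref{alpha}. Since $\xi$ fixes $A$ and $B$, we have
\[
(\xi^i)^*(\mathfrak k\cs\fs_0)=\mathfrak k_i\cs\fs_0
\]
for structures $\mathfrak k_i$ on $M$ with $d(\mathfrak k_i)=0$. They are distinct, so $SW(M,\mathfrak k_i)=0$ for some $i$. The map $\alpha=\xi^iR\xi^{-i}R^{-1}$ lies in $\cG$ by Lemmas~\ref{alpha} and~\ref{type}. By (S1) and (S3),
\[
SW_0(\alpha,\mathfrak k\cs\fs_0)=SW_0(R,\mathfrak k_i\cs\fs_0)+SW_0(R,\mathfrak k\cs\fs_0)=1 .
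\]

It follows that infinitely many of the homomorphisms $SW_0(\cdot,\fs)$ with $|c_1(\fs)\cdot\Sigma|>\Theta(g+d,n)$ are non-zero on $\cG$. By Proposition~\ref{adj}, applied to $j^{dT}$, only finitely many of them are non-zero on $\cG_d$. By (S1) the same is true on any finite union of cosets of $\cG_d$.
\end{proof}

\section{The main theorem}\label{s:main}
Fix $X$, and put $\pi=\pi_1(X)=\pi_1(Z_N)$. Write $\rho$ for the natural map from $H_2(X)$ or $H_2(Z_N)$ to $H_2(\pi)$. By Hopf's theorem $\rho$ is onto, and its kernel consists of the spherical classes. Say that $x\in H_2(\pi)$ has \emph{genus at most $h$} if $x=\rho f_*[F]$ for a map $f$ from the closed surface $F$ of genus $h$ to $X$. Most of this section is devoted to the following statement, in which it is essential that $N(h)$ does not depend on $x$.

\begin{proposition}\label{models}
There is a class $\kappa\in H_2(\pi)$, and for each $h\ge1$ there are integers $\lambda\ge h$ and $N(h)$, with the following property. Let $N\ge N(h)$ with $b^+(Z_N)-b_1(Z_N)$ even, and let $x\in H_2(\pi)$ have genus at most $h$. Then some $K\in\cK(Z_N)$ satisfies $\rho(K)=\kappa+\lambda x$.
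\end{proposition}

A \emph{structure} on an oriented manifold $W$ is a map $f:W\to X$ together with a spin structure on $TW\oplus f^*TX$. We use the letter $f$ for all such maps. Structures are transported along homotopies of $f$, and they restrict to boundaries and framed submanifolds. Give $X$ a structure with $f$ the identity. Regard spin manifolds as structured with $f$ constant. The product of a structured manifold and a spin manifold is structured.

Suppose that a framed surface $S$ lies in two structured $4$-manifolds $W_1$ and $W_2$, and inherits the same structure from both. Attaching $S\times D^2\times I$ to $(W_1\sqcup W_2)\times I$ gives a structured bordism from $W_1\sqcup W_2$ to the fiber sum $W_1\cs_SW_2$. If the manifolds and surfaces are symplectic, then after scaling so is the sum, for any choice of framings \cite{Go}. In that case
\begin{equation}\label{e:K}
f_*K_{W_1\cs_SW_2}=f_*K_{W_1}+f_*K_{W_2}+2f_*[S].
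\end{equation}
Indeed, $f$ factors through the collapse onto $W_1\cup_SW_2$. The canonical bundle of the sum is pulled back from a line bundle on this union whose restriction to $W_i$ has class $K_{W_i}+[S]$.

Changing the framing of $S$ by an element of $H^1(S;\Z)$ changes the induced spin structure by its reduction mod $2$. So if $f$ is constant on both copies of $S$, the structures can always be matched.

\begin{lemma}\label{LF}
There is a closed structured $4$-manifold $L$ with a Lefschetz fibration $L\to C$, having connected base $C$, connected fiber $F$ and only positive critical points, such that
\begin{enumerate}
\item $X$ is structured bordant to the disjoint union of $L$ and a spin manifold;
\item $f_*[F]=0$;
\item there is a framed section, also denoted $C$, on which $f$ is constant and whose induced spin structure has Arf invariant zero.
\end{enumerate}
\end{lemma}

\begin{proof}
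Baykur \cite[\S5]{Bay}, building on \cite{EF}, splits $X$ into two Lefschetz fibrations over disks, one positive and one negative, that induce the same open book on their common boundary. The vanishing cycles are homologically non-trivial in the page $F_1$. Thus $X=E\cup(\partial F_1\times D^3)$, where $E\to S^2$ is an achiral Lefschetz fibration with fiber $F_1$ that is a product along $\partial F_1\times S^2$.

A fiber inherits a structure from $X$. Let $F_2$ be its mirror image. Attaching $F_2\times D^3$ to $X\times I$ along $\partial F_1\times D^3$ gives a structured bordism from $X$ to
\[
L_0=E\cup(F_2\times S^2).
\]
This is an achiral Lefschetz fibration with fiber $F=F_1\cup F_2$, and $f_*[F]=0$. Its vanishing cycles are non-separating and have null-homotopic image in $X$. All of this remains true if we sum $F_2$ with structured tori on which $f$ factors through a circle.

Let $c$ be the vanishing cycle of a negative critical point, in a nearby fiber. Choose a simple closed curve $c'$ meeting $c$ once, and a band from $c'$ to a point of $F_2$ that otherwise misses $c\cup c'$. At that point add a torus, choosing its map to $X$ so that the band sum of $c'$ with its longitude is null-homotopic in $X$. Add two more tori on which $f$ is constant. Then $c$ is a non-separating curve in a subsurface $F'\subset F$ of genus three, with one boundary component, whose fundamental group maps trivially to $\pi$. Do this for every negative critical point, keeping one point of $F_2$ outside all the subsurfaces. That point gives a framed section on which $f$ is null-homotopic.

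We now remove the negative critical points one at a time. Over a small disk $\Delta$ about the critical value, the fibration is
\[
\big((F\setminus\operatorname{int}F')\times\Delta\big)\cup Q,
\]
where $Q$ is $F'\times\Delta$ with a $2$-handle attached along $c$ with framing $+1$ relative to the fiber. The manifold $Q$ is homotopy equivalent to a wedge of circles, and $\pi_1(Q)\to\pi$ is trivial. We may therefore make $f$ constant on $Q$ and independent of the $\Delta$ coordinate on the other piece. Then $Q$ is spin. Let $q$ be the induced spin structure on $F'$.

The stabilizer $\Gamma$ of $q$ has finite index in the mapping class group of $F'$ rel boundary. It contains the Dehn twist $t_c$, because $t_c^{-1}$ is the monodromy of $Q$. In genus at least three, a power of a Dehn twist that lies in a finite index subgroup has finite order in the abelianization of that subgroup \cite[Theorem A]{Pu}. So there is a relation
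\[
t_c^{-1}=t_c^{\,m}\prod_{i=1}^e[\phi_i,\phi_i'],\qquad m\ge0,\quad\phi_i,\phi_i'\in\Gamma .
\]
It defines a Lefschetz fibration $Q'\to\Delta'$ with fiber $F'$ and $m$ positive critical points. Here $\Delta'$ has genus $e$ and one boundary component, and the boundary monodromy is that of $Q$.

Fix a spin structure on $\Delta'$ with Arf invariant zero. The structure $q$ extends over the part of $Q'$ above the $1$-handles of $\Delta'$, because the $\phi_i$ and $\phi_i'$ preserve it. We choose the extension that is the product structure on $\partial F'\times\Delta'$. It also extends over the Lefschetz handles, since their framing differs by two from that of the handle of $Q$. The spin structures of $Q$ and $Q'$ agree over $\partial\Delta=\partial\Delta'$, because they agree on a fiber and on a section. So we may replace the part of the fibration over $\Delta$ by the structured manifold
\[
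\big((F\setminus\operatorname{int}F')\times\Delta'\big)\cup Q'.
\]
The bordism class changes by that of the union of the old and new pieces. Let $H$ be a spin $3$-manifold bounded by $\Delta\cup\Delta'$. Attaching $(F\setminus\operatorname{int}F')\times H$ shows that this union is bordant to $Q\cup Q'\cup(\partial F'\times H)$, on which $f$ is constant.

Let $L$ be the result of all these replacements. We have proved (1) and (2). On the new section, $f$ is the composite of the pinch map to $S^2$ with a null-homotopic map, and the genus is carried by the surfaces $\Delta'$. This gives (3).
\end{proof}

Next we bound the number of curves needed to correct a fundamental group. Fix a presentation $\pi=\langle y_1,\dots,y_k\mid w_1,\dots,w_l\rangle$. Let $G_0$ be the boundary of a handlebody of genus $k+1$, with longitudes $y_0,\dots,y_k$ and meridians $z_0,\dots,z_k$. Map $G_0$ to $X$ through the handlebody, sending $y_0$ to $1$ and the other $y_i$ to the generators of the same name.

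\begin{lemma}\label{curves}
For any map of a closed surface $S$ of genus $s$ to $X$, the kernel of the surjection $\pi_1(S\cs G_0)\to\pi$ is normally generated by $k+l+2+2s$ non-separating simple closed curves.
\end{lemma}

\begin{proof}
Let $w$ be a word in $y_1,\dots,y_k$. Sliding the zeroth handle over the others gives a diffeomorphism $\theta_w$, supported in the punctured $G_0$, that sends $y_0$ to $y_0w$ modulo the meridians. For each standard generator $e$ of $\pi_1(S)$, a band sum gives a non-separating simple closed curve representing $e^{\epsilon}y_0$ for some sign $\epsilon$. Choose a word $w_e$ representing $f_*(e)^{-\epsilon}$. Take the curves
\[
z_0,\dots,z_k,\qquad y_0,\qquad\theta_{w_1}(y_0),\dots,\theta_{w_l}(y_0),\qquad\theta_{w_e}(e^\epsilon y_0).
\]
They lie in the kernel. The quotient by them is generated by $y_1,\dots,y_k$ and satisfies the relations $w_i$, so it maps isomorphically to $\pi$.
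\end{proof}

The next lemma is the standard proof of stable classification \cite{Kr}, with the handles counted.

\begin{lemma}\label{count}
Let $W$ be a structured bordism from $X$ to a connected manifold $M$, built from $X\times I$ with at most $t$ handles. Suppose that $f_*:\pi_1(M)\to\pi$ is an isomorphism. Then for some $a\le3t$ and some $b$ there is an orientation-preserving diffeomorphism $M\cs a(\sss)\to X\cs b(\sss)$ inducing $f_*$ on fundamental groups.
\end{lemma}

\begin{proof}
Discard closed components, and cancel the $0$- and $5$-handles. The map $f_*:\pi_1(W)\to\pi$ is split by the inclusion of $X$, so its kernel is normally generated by at most $t$ elements. Represent them by disjoint circles in the level between the $2$- and $3$-handles. Cut $W$ along this level, and insert the trace of surgery on the circles followed by its mirror image. For suitable framings the structure extends. The new bordism $W'$ has at most $3t$ handles, and both ends map isomorphically to $\pi_1(W')=\pi$.

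Trade the $1$-handles for $3$-handles and the $4$-handles for $2$-handles. The middle level is now obtained from each end by at most $3t$ surgeries on null-homotopic circles. So it is the sum of that end with at most $3t$ sphere bundles over $S^2$.

If $w_2(X)$ vanishes on $\pi_2(X)$, these bundles are trivial, since $w_2(W')=f^*w_2(X)$. Otherwise $X$ has a spherical class of odd square. So does $M$, because a degree one map that is an isomorphism on $\pi_1$ is onto on $\pi_2$. Moving a surgery circle around such a sphere changes its framing. Thus twisted summands can be replaced by trivial ones, by diffeomorphisms that induce the identity on $\pi_1$.
\end{proof}

As in \cite[Lemma 4.4]{Au}, a bounded number of stabilizations can be reduced to one by Mandelbaum's argument \cite{Ma}.

\begin{lemma}\label{absorb}
Let $W$ and $P$ be compact simply-connected spin $4$-manifolds, with $P$ closed. Form a spin fiber sum along tori $T$ of square zero, where $P\setminus T$ is simply-connected. Then $W\cs_TP$ is simply-connected, and
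\[
(W\cs_TP)\cs(\sss)\cong W\cs P\cs2(\sss)\quad\text{rel }\partial W.
\]
\end{lemma}

\begin{proof}
The first claim follows from van Kampen's theorem. The spin bordism from $W\sqcup P$ to $W\cs_TP$ has one $1$-handle, two $2$-handles and one $3$-handle. The level above the $2$-handles arises from $W\cs P$ by surgery on two circles, and from $W\cs_TP$ by surgery on one circle. Both manifolds are simply-connected and the level is spin, so each surgery adds a summand $\sss$.
\end{proof}

We need two kinds of building block. The manifold $E(2)$ has a symplectic form with $K=0$ and three disjoint nuclei whose fiber tori are symplectic \cite[\S3]{Go}. Each of these tori has simply-connected complement. Also, for every $\sigma\in16\Z$ and every sufficiently large odd $b$, there is a closed simply-connected spin symplectic $4$-manifold with signature $\sigma$ and $b^+=b$ that contains a symplectic torus of square zero with simply-connected complement. This is Park's theorem \cite{Pa} in the form of \cite[Theorem 4.2]{Au}. We call these manifolds \emph{Park manifolds}.

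\begin{proof}[Proof of Proposition~\ref{models}]
Take $L$ from Lemma~\ref{LF}. Since it has a section, it has a symplectic form for which $F$ and $C$ are symplectic \cite[Theorem 10.2.18]{GS}. Put $\kappa=\rho f_*K_L$. Now fix $h$, and represent $x$ by a map to $X$ of a surface $G_x$ of genus $h$.

\emph{Step 1. Enlarging the fiber and the base.}
Let $G=G_x\cs G_x\cs G_0$. The class $f^*w_2(X)$ vanishes on $G$, so $G$ has a structure. Also $\rho f_*[G]=2x$. Form the symplectic sum
\[
L_1=L\cs_C(G\times C).
\]
It is a Lefschetz fibration over $C$. By the relative form of the sum \cite[Theorem 1.4 and Lemma 2.3]{Go}, we may assume that one fiber $\widehat F=F\cs G$ is symplectic. Lemma~\ref{curves} gives non-separating simple closed curves $\gamma_1,\dots,\gamma_r\subset\widehat F$ that normally generate the kernel of $\pi_1(\widehat F)\to\pi$, where
\[
r=k+l+2+2g(F)+4h .
\]
Let $C_r$ be a spin surface of genus $r$ and Arf invariant zero, and form
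\[
L_2=L_1\cs_{\widehat F}(\widehat F\times C_r).
\]
Both sums are structured, and both products carry product symplectic forms.

\emph{Step 2. Correcting the fundamental group.}
Let $a_i,b_i$, for $1\le i\le r+g(C)$, be standard curves on the base $C_r\cs C$, with the first $r$ pairs on $C_r$. For $i>r$ put $\gamma_i=z_0\subset G$. Let $\gamma_i'$ be a parallel copy of $\gamma_i$. The tori
\[
\gamma_i\times a_i,\qquad\gamma_i'\times b_i
\]
lie in the two product pieces. They are disjoint and Lagrangian, and $f$ is null-homotopic on each. If $\gamma_i^*$ meets $\gamma_i$ once, then the tori $\gamma_i^*\times b_i$ and $\gamma_i^*\times a_i$ are algebraically dual to them. So their classes are linearly independent, and a small perturbation of the form makes them all symplectic \cite[Lemma 1.6]{Go}.

Let $M_1$ be the structured symplectic sum of $L_2$ with one copy of $E(2)$ along each of these tori. The group $\pi_1(L_2)$ is generated by $\pi_1(\widehat F)$ and lifts of the $a_i$ and $b_i$. The sums kill these lifts and the $\gamma_i$. Hence $f_*:\pi_1(M_1)\to\pi$ is an isomorphism.

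Each copy of $E(2)$ has two unused nuclei, on which the canonical class vanishes. Choose three of these nuclei, $\cN$, $\cN'$ and $\cN''$. By Lemma~\ref{LF}(1) and Rochlin's theorem, $\sigma(X)-\sigma(M_1)$ is divisible by $16$, and it does not depend on $x$. Fix a Park manifold $P_0$ of this signature. Let $M_2$ be the structured sum of $M_1$ and $P_0$ along the fiber of $\cN''$.

\emph{Step 3. Counting handles.}
The union of $P_0$ and the copies of $E(2)$ has the same signature as the spin manifold in Lemma~\ref{LF}(1), so the two are spin bordant. Hence there is a structured bordism, independent of $x$, from $X$ to the disjoint union of $L$, $P_0$ and the copies of $E(2)$. Add to it $G\times H$ and $\widehat F\times H_r$, where $H$ and $H_r$ are spin $3$-manifolds bounded by $C$ and $C_r$. Then attach one piece $S\times D^2\times I$ for each fiber sum made above. The result is a structured bordism from $X$ to $M_2$.

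The attaching maps and the structure depend on $x$, but the number and the diffeomorphism types of the pieces do not. So the number of handles is bounded in terms of $h$, and $\chi(M_2)$ depends only on $h$. By Lemma~\ref{count}, there are numbers $a$ and $b$ depending only on $h$, and a diffeomorphism
\begin{equation}\label{e:stable}
M_2\cs a(\sss)\cong X\cs b(\sss)
\end{equation}
that induces $f_*$ on fundamental groups.

\emph{Step 4. Reducing to one stabilization.}
Fix Park manifolds $P'$ and $P''$ of signature zero with Euler characteristics $4e$ and $4e+4$, for some $e>0$. By Wall \cite{WaS}, both become connected sums of copies of $\sss$ after some number $a'$ of stabilizations. Let $n\ge\max(1,a,a')$, and choose $P_1,\dots,P_n\in\{P',P''\}$. Let $M$ be the structured symplectic sum of $M_2$ with the $P_i$ along parallel fibers of $\cN'$. Let $V\subset M$ be the piece that replaces $\cN'$.

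The manifold $V$ is simply-connected and spin, has signature zero, and is bounded by a homology sphere. So its form is a sum of hyperbolic planes, and there are at least two. The canonical classes of $M$ and $M_2$ agree outside $V$ and $\cN'$, and the latter vanishes on $\cN'$. From $K^2=2\chi+3\sigma$ we get
\[
(K_M|_V)^2=K_M^2-K_{M_2}^2=2\sum_{i=1}^n\chi(P_i)>0 .
\]
Thus $(M,\cN,V)$ is a model. Applying Lemma~\ref{absorb} $n$ times inside $V$ gives
\[
M\cs(\sss)\cong M_2\cs P_1\cs\cdots\cs P_n\cs(n+1)(\sss).
\]
Since $n\ge a'$, each $P_i$ can be replaced by a sum of copies of $\sss$. Then \eqref{e:stable} yields a diffeomorphism $\varphi:M\cs(\sss)\to Z_N$ that induces $f_*$ on fundamental groups, where
\[
\chi(X)+2N=\chi(M_2)+2+\sum_{i=1}^n\chi(P_i).
\]
The last sum can be any sufficiently large multiple of $4$. So $N$ can be any sufficiently large integer of one parity, with a threshold $N(h)$ independent of $x$. This is the parity in the statement, because $b^+(M)-b_1(M)$ is odd for symplectic $M$.

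\emph{Step 5. The canonical class.}
Since $\varphi$ induces $f_*$ on fundamental groups, $\rho\varphi_*K_M=\rho f_*K_M$. We compute the right side by \eqref{e:K}. The sums along tori contribute nothing. The sum along $C$ contributes $(2g(C)-2)\cdot2x$. The sum along $\widehat F$ contributes $(2r-2)\cdot2x+2\cdot2x$. Hence
\[
\rho\varphi_*K_M=\kappa+\lambda x,\qquad\lambda=4(r+g(C)-1)\ge h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Neither the hypothesis nor the conclusion depends on the orientation. By treating $X$ and $-X$ in turn, we may assume that $b^+(Z_N)-b_1(Z_N)$ is even.

Let $\mathcal B_h\subset\operatorname{Hom}(H_2(\pi),\Q)$ be the subspace of functionals that are bounded on the classes of genus at most $h$. These subspaces decrease with $h$ inside a finite-dimensional space. So some $\mathcal B_{h_0}$ is contained in all of them. Put $N_0=N(h_0)$, and let $Z=Z_N$ with $N\ge N_0$. By Proposition~\ref{models} we may write $Z=M\cs(\sss)$ for a model $M$, so Section~\ref{s:dist} applies to $Z$.

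Let $\Sigma$ also denote the class of $j_0$. We claim that the numbers $K\cdot\Sigma$, for $K\in\cK(Z)$, are unbounded.

\emph{Case 1: $\Sigma$ is orthogonal to all spherical classes.} Then there is a homomorphism $u:H_2(\pi)\to\Z$ with $y\cdot\Sigma=u(\rho y)$ for all $y\in H_2(Z)$. Maps of surfaces to $Z$ can be composed with the collapse $Z\to X$. As $\Sigma$ is unbounded, it follows that $u\notin\mathcal B_h$ for some $h$, and hence $u\notin\mathcal B_{h_0}$. For each $x$ of genus at most $h_0$, Proposition~\ref{models} gives $K\in\cK(Z)$ with
\[
K\cdot\Sigma=u(\kappa)+\lambda u(x).
\]
These numbers are unbounded.

\emph{Case 2: $\Sigma$ pairs non-trivially with a spherical class.} Let $K$ be the canonical class of $M$, and let $v$ be as in \eqref{e:v}. If $A\cdot\Sigma\ne0$, use the classes
\begin{equation}\label{e:orbit}
E_{A,iv}(K)=K-i(K\cdot v)A\in\cK(Z),\qquad i\in\Z .
\end{equation}
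If $B\cdot\Sigma\ne0$, exchange $A$ and $B$. Otherwise there is a spherical $w\in H_2(M)$ with $w\cdot\Sigma\ne0$, and after doubling it has even square. The class $K'=E_{B,v}(K)$ satisfies $K'\cdot A\ne0$. The classes $E_{A,iw}(K')$ lie in $\cK(Z)$, and
\[
E_{A,iw}(K')\cdot\Sigma=K'\cdot\Sigma+i(K'\cdot A)(w\cdot\Sigma).
\]
This proves the claim.

By Proposition~\ref{index} for $j_0$, every $\cG_d$ has infinite index in $\cG$. Put $\alpha_0=1$, and choose inductively
\[
\alpha_p\in\cG\setminus\bigcup_{q<p}\alpha_q\cG_p .
\]
Set $j_p=\alpha_pj_0$. For $q<p$ the embeddings $j_p^{pT}$ and $j_q^{pT}$ are not isotopic, so neither are $j_p^{gT}$ and $j_q^{gT}$ for any $g\le p$. They are related by the subtle diffeomorphism $\alpha_p\alpha_q^{-1}$.
\end{proof}

\section{Extensions}

\begin{proof}[Proof of Corollary~\ref{groups}]
We show that every non-torsion class is unbounded. This is clear if the class pairs non-trivially with a sphere. Otherwise it defines a non-zero homomorphism $u:H_2(\pi)\to\Z$ as in Case~1 above. Every homomorphism from a surface group to $\pi$ is induced by a map to $Z_N$. If tori span $H_2(\pi;\Q)$, then $u$ is non-zero on one of them and we are done.

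Suppose that $\pi$ is virtually polycyclic. Lift $u$ to $H^2(\pi;\Z)$, and let $\widetilde\pi$ be the corresponding central extension of $\pi$ by $\langle t\rangle\cong\Z$. An integer $e$ is the value of $u$ on a class of genus at most $h$ exactly when $t^e$ is a product of $h$ commutators in $\widetilde\pi$. The group $\widetilde\pi$ is virtually polycyclic. In such a group there is an $h$ for which every element of the commutator subgroup is a product of $h$ commutators \cite{Ro}, \cite[Chapter 2]{Se}. So $u$ takes all its values on classes of genus at most $h$, and the class is unbounded.

For the last statement, the torsion subgroups of $H_2(Z_N)$ and $H_1(\pi)$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Again we may assume that $b^+(Z_N)-b_1(Z_N)$ is even. Choose $h$ larger than $\Theta(g+d,n)$ for all $g,|n|\le d$, and so large that classes of genus at most $h$ generate $H_2(\pi)$. Put $N_1=\max(N_0,N(h))$.

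If $\Sigma$ pairs non-trivially with a spherical class, Theorem~\ref{TA} applies. Otherwise $\Sigma$ defines a non-zero $u:H_2(\pi)\to\Z$. Choose $x$ of genus at most $h$ with $u(x)\ne0$. Replacing $x$ by $-x$ if necessary, assume that $u(\kappa)u(x)\ge0$. Proposition~\ref{models} gives a decomposition $Z_N=M\cs(\sss)$, with $M$ a model whose canonical class satisfies $|K\cdot\Sigma|\ge\lambda\ge h$. The infinitely many classes \eqref{e:orbit} have the same pairing with $\Sigma$, since $A$ is spherical. By Proposition~\ref{index}, $\cG_d$ has infinite index in $\cG$. Apply representatives of distinct left cosets to $j_0$.
\end{proof}

\begin{remark}\label{limit}
The claim in the proof of Theorem~\ref{TA} has a converse: if a class $a\in H_2(Z)$ is not unbounded, then its pairings with $\cK(Z)$ are bounded. By Taubes \cite{Ta2}, the canonical class of a model $M$ is represented by disjoint embedded symplectic surfaces $S_i$. The adjunction formula gives $g(S_i)=1+S_i\cdot S_i$. At most $b_2(M)$ of them are spheres, so the components of genus at least two have total genus at most $2(K^2+b_2(M))$. This number is determined by $Z$. The spheres and tori pair trivially with $a$, and the other components can be tubed into a single surface of bounded genus.

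For example, let $X$ be the product of $S^2$ and a surface of genus two. The class of the $S^2$ factor is not unbounded in any $Z_N$, since maps from a fixed surface to a surface of genus two have bounded degree. Theorem~\ref{TB} applies to this sphere. A proof that it has infinite diameter in a single $Z_N$ would need an obstruction that does not come from canonical classes of symplectic manifolds in this way.
\end{remark}

\end{document}
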